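\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[round,comma]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\indi}{\mathbb{I}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cov}{\operatorname{cov}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Exact simulation of the extremal skew-$t$ process\\ at the cost of its extremal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extremal skew-$t$ process is a flexible max-stable model for spatial extremes. Its standard exact simulation at $d$ sites computes $d$ spectral functions on average and takes order $d^3$ operations. Only the extremal functions affect the result, and there is one for each block of the hitting scenario $\Pi$.

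We give an exact algorithm that, for every max-stable distribution, computes on average at most twice as many function values as the extremal functions contain. For the extremal skew-$t$ model it takes $O(d^2\,\E|\Pi|)$ operations, with an absolute constant and for all parameter values. Under a bound on the skewness, we prove that $\E|\Pi|$ has exact order $w^{\nu+2}$, where $\nu$ is the number of degrees of freedom and $w$ is the expected maximum modulus of the underlying Gaussian vector. The cost is then $O(d^2)$ on a compact region, and at most $O\{d^2(\log d)^{1+\nu/2}\}$ for any correlation matrix. Under the same bound, a second algorithm needs only $O(\E|\Pi|)$ calls to an arbitrary Gaussian generator. It also simulates Brown--Resnick processes on compact regions with $O(1)$ calls, where the best earlier bound was $o(d^\epsilon)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

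Max-stable processes describe the pointwise maxima of environmental fields such as temperature and rainfall. Few of their properties have closed forms, so prediction and risk assessment rely on simulation, often at thousands of sites. The growth of the cost with the number of sites therefore limits their use.

Let $Z=(Z_1,\ldots,Z_d)$ be the values at sites $s_1,\ldots,s_d$ of a max-stable process with unit Fr\'echet margins. By the spectral representation \citep{dehaan1984,schlather2002},
\begin{equation}
\label{eq:spectral}
Z=\max_{j\ge1}\Gamma_j^{-1}Y^{(j)},
\end{equation}
where $\Gamma_1<\Gamma_2<\cdots$ is a unit rate Poisson process and the $Y^{(j)}$ are independent copies of a vector $Y\ge0$ with $\E Y_i=1$. The non-zero vectors $\Gamma_j^{-1}Y^{(j)}$ form a Poisson process $\cP$ with intensity $\mu(B)=\int_0^\infty\Pr(Y/t\in B)\,\der t$. We have $\Pr(Z\le z)=\exp\{-V(z)\}$, where $V(z)=\mu\{f:f\not\le z\}$ is the exponent function.

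At each site the maximum is almost surely attained by a single atom of $\cP$. The atoms that attain it somewhere are the \emph{extremal functions}. Grouping the sites by their extremal function gives a partition $\Pi=\{\pi_1,\ldots,\pi_{|\Pi|}\}$, the \emph{hitting scenario} \citep{dombry2013a}. The \emph{normalised spectral function} has the law of $Y/\max_iY_i$ under $\theta^{-1}\max_iY_i\,\der\Pr$, where $\theta=\E\max_iY_i$.

The extremal skew-$t$ model of \citet{beranger2017} has a correlation matrix $\bar\Omega$, a slant $\alpha\in\R^d$, an extension $\tau\in\R$ and $\nu>0$ degrees of freedom. Take independent $X\sim N_d(0,\bar\Omega)$ and $\varepsilon\sim N(0,1)$, and put
$$
X_0=\frac{\alpha^\top X+\varepsilon}{(1+\alpha^\top\bar\Omega\alpha)^{1/2}},\qquad
\bar\tau=\frac{\tau}{(1+\alpha^\top\bar\Omega\alpha)^{1/2}},\qquad
\delta_i=\cov(X_i,X_0)\in(-1,1).
$$
If $W$ has the law of $X$ given $X_0>-\bar\tau$, the model is \eqref{eq:spectral} with
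$$
Y_i=(W_i)_+^\nu/m_i,\qquad m_i=\E(W_i)_+^\nu .
$$
The case $\alpha=0$, $\tau=0$ is the extremal-$t$ model \citep{opitz2013}. We also treat the Brown--Resnick model \citep{kabluchko2009}, in which $Y_i=\exp(X_i-\E X_i^2/2)$ for a centred Gaussian vector $X$. In both models we take the covariance matrix of $X$ to be non-singular.

The exact algorithm of \citet{dombry2016}, which builds on \citet{dieker2015}, uses the laws $P_i$ of $Y/Y_i$ under $Y_i\,\der\Pr$. \citet[Proposition~1]{beranger2019} identified $P_i$ for the extremal skew-$t$ model and so obtained exact simulation of $Z$ together with $\Pi$. This procedure generates $d$ Gaussian vectors on average, whatever the strength of the dependence. For a dense covariance matrix it takes order $d^3$ operations per replicate.

Two other approaches aim at a smaller count; see \citet{oesting2022} for a comparison. For Brown--Resnick processes on a compact set, \citet{liu2019} reduced it to $o(d^\epsilon)$ for every $\epsilon>0$. \citet{oesting2018} need only $O(1)$ normalised spectral functions, but these must themselves be simulated. \citet{liu2019} raised as an open problem how the cost of doing so compares with that of one Gaussian vector. The rejection sampler of \citet{defondeville2018} uses $d/\theta$ proposals, and \citet{oesting2019} lower this number by optimising a mixture proposal. We know of no earlier bound that is independent of $d$.

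A natural target is to pay only for the $|\Pi|$ functions that matter. We show that this target can be met within a factor of two, for all parameter values (Theorem~\ref{thm:main}). Under a bound on the skewness we then determine the order of $\E|\Pi|$ (Theorem~\ref{thm:size}). Finally we meet the target within a constant factor when the Gaussian vectors come from a fast generator that cannot return single coordinates (Theorem~\ref{thm:box}). This last result removes the factor $d^\epsilon$ from the expected cost in \citet{liu2019} and answers their question.

Several ideas come from other fields. Testing constraints in random order until one fails is the device of the coverage algorithm of \citet{karp1989}, and our count resembles the backwards analysis of randomised geometric algorithms \citep{seidel1993}. Palm calculus was applied to hitting scenarios by \citet{dombry2018}. The lower bound on $\E|\Pi|$ rests on an inequality of \citet{neeman2014}. The second algorithm rests on the majorising measure theorem \citep{talagrand1987}, in the constructive form of \citet{borst2020}.

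Section~\ref{sec:results} states the results, with consequences for conditional simulation and inference, and Section~\ref{sec:discuss} discusses their limits. Proofs are in Appendix~\ref{app:tech} and pseudo-code is in Appendix~\ref{app:algs}.

\section{The extremal skew-\texorpdfstring{$t$}{t} process}
\label{sec:results}

An arithmetic operation, a uniform draw, and an evaluation of an elementary function, of the normal cdf $\Phi$ or of $\Phi^{-1}$ each count as one operation. A draw from a univariate log-concave density takes an absolutely bounded expected number of operations once its mode and normalising constant are known \citep{devroye1984}. All costs are per replicate. They exclude deterministic set-up that is done once for each parameter value, such as a Cholesky factorisation and the tabulation of univariate constants.

\subsection{Exact simulations}

The algorithm of \citet{dombry2016} visits the sites in turn. At site $i$ it proposes \emph{candidates} $f=U/\Gamma$, with $U\sim P_i$, in decreasing order of $f_i=1/\Gamma$. It discards any candidate that exceeds the maximum at an earlier site.

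Algorithm~1 of Appendix~\ref{app:algs} makes two changes. The sites are visited in a uniformly random order, and a coordinate of a candidate is computed only when it is needed. The following representation of $P_i$ makes the second change possible.

\begin{prop}
\label{prop:lazy}
Consider the extremal skew-$t$ model. Let $a_0,\ldots,a_d\in\R^{d+1}$ be the rows of a Cholesky factor of the covariance matrix of $(X_0,X)$, and put $a_i^\perp=(a_0-\delta_ia_i)/(1-\delta_i^2)^{1/2}$. Draw $x>0$ from the log-concave density proportional to
$$
x^\nu\phi(x)\,\Phi\{\ell_i(x)\},\qquad \ell_i(x)=(\delta_ix+\bar\tau)/(1-\delta_i^2)^{1/2},
$$
where $\phi=\Phi'$. Draw a standard normal $y$ conditioned on $y>-\ell_i(x)$, and an independent $g\sim N_{d+1}(0,I)$. Set
$$
g^*=g+(x-a_i^\top g)a_i+(y-g^\top a_i^\perp)a_i^\perp,\qquad
U_l=\frac{m_i\,(a_l^\top g^*)_+^\nu}{m_l\,x^\nu}.
$$
Then $U\sim P_i$.
\end{prop}
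\begin{proof}See Appendix~\ref{app:lazy}.\end{proof}

For the Brown--Resnick model the corresponding formula is $U_l=\exp\{(a_l-a_i)^\top g-\|a_l-a_i\|^2/2\}$, where the $a_l$ are the rows of a Cholesky factor of the covariance matrix of $X$ \citep{dombry2016}. In both models it takes $O(d)$ operations to initialise a candidate and $O(d)$ for each coordinate.

An \emph{evaluation} is the computation of a candidate at one site other than the site where it was proposed. The original algorithm makes $d(d-1)$ evaluations on average.

\begin{thm}
\label{thm:main}
For every max-stable vector \eqref{eq:spectral}, Algorithm~1 returns an exact sample of $Z$, of its extremal functions and of $\Pi$. Its number $N$ of evaluations satisfies
\begin{equation}
\label{eq:main}
\E N=2\,\E\sum_{k=1}^{|\Pi|}\frac{d|\pi_k|-1}{|\pi_k|+1}\le\min\bigl\{2(d-1)\,\E|\Pi|,\;d(d-1)\bigr\}.
\end{equation}
For the extremal skew-$t$ and Brown--Resnick models the expected total number of operations is at most $Cd^2\,\E|\Pi|$, where $C$ is an absolute constant.
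\end{thm}
\begin{proof}See Appendix~\ref{app:main}.\end{proof}

Computing the extremal functions alone takes $(d-1)|\Pi|$ evaluations. Hence no method that computes them at all sites can improve on \eqref{eq:main} by more than a factor of two.

\subsection{The size of the hitting scenario}

Put $w=\E\max_i|X_i|$, and let $\beta>0$ satisfy
\begin{equation}
\label{eq:beta}
\Pr(X_i>0,\;X_0>-\bar\tau)\ge\beta,\qquad i=1,\ldots,d.
\end{equation}
For $\tau\ge0$ one may take $\beta=1/4+\arcsin(\min_i\delta_i)/(2\pi)$. This equals $1/4$ for the extremal-$t$ model.

\begin{thm}
\label{thm:size}
There is a constant $C$, depending only on $\nu$ and $\beta$, such that every extremal skew-$t$ vector satisfying \eqref{eq:beta} has
$$
C^{-1}w^{\nu+2}\le\E|\Pi|\le Cw^{\nu+2}.
$$
\end{thm}
\begin{proof}See Appendices~\ref{app:upper} and~\ref{app:lower}.\end{proof}

Fix $\nu$ and $\beta$. If $X$ is sampled from a Gaussian field with bounded paths, then $w$ is bounded uniformly in the sites. This covers the power exponential correlation on a compact region used by \citet{beranger2019}. Algorithm~1 then takes $O(d^2)$ operations, the same order as one Gaussian vector. For an arbitrary correlation matrix $w\le(2\log2d)^{1/2}$, so $\E|\Pi|=O\{(\log2d)^{1+\nu/2}\}$, and $\bar\Omega=I$ attains this order.

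The exponent agrees with a known special case. Take the extremal-$t$ model with $\nu=1$, and let $X$ be the canonical linear Gaussian field at sites that fill the unit sphere of $\R^k$. Then $w$ has order $k^{1/2}$, and the extremal functions correspond to the facets of the isotropic Poisson zero cell. \citet{kabluchko2023} showed that their expected number has order $k^{3/2}$.

The dependence on $\beta$ cannot be removed. Let $X_i=(\sqrt3\,\xi_i-X_0)/2$, where $X_0,\xi_1,\ldots,\xi_d$ are independent standard normal variables, and let $\bar\tau\to-\infty$. By the Mecke formula \eqref{eq:mecke}, sites $i\ne l$ share a block with probability at most
$$
\E\,\mu\{f:f_i>Z_i,\ f_l>0\}=P_i(U_l>0)\le\Phi(\bar\tau/\sqrt3)\to0 .
$$
Thus $\E|\Pi|\to d$ while $w$ stays fixed. Theorem~\ref{thm:main} applies in this regime too.

\subsection{Simulations with a fast Gaussian generator}
\label{ssec:box}

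On regular grids, Fourier methods can generate all of $X$ in $O(d\log d)$ operations, but they give no cheap access to single coordinates. We therefore suppose now that $X$ is supplied by an arbitrary generator, at a cost of $c(d)\ge d$ operations per call, and that the covariances of $X$ are available.

Algorithm~2 of Appendix~\ref{app:algs} joins the sites by a tree, which is computed during set-up. Each proposal is one Gaussian vector in which at most one increment along the tree has been resampled to be large.

\begin{thm}
\label{thm:box}
Algorithm~2 returns an exact sample of $Z$, of its extremal functions and of $\Pi$. It uses $O(d)$ further operations on average for each call to the generator.
\begin{enumerate}
\item[(i)] For the extremal skew-$t$ model under \eqref{eq:beta}, the expected number of calls is at most $C\,\E|\Pi|$. A normalised spectral function can be sampled exactly with at most $C$ calls on average. Here $C$ depends only on $\nu$ and $\beta$.
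\item[(ii)] For the Brown--Resnick model, both expected numbers of calls are at most $\exp\{C(1+w^2)\}$, where $C$ is absolute.
\end{enumerate}
\end{thm}
\begin{proof}See Appendix~\ref{app:box}.\end{proof}

Part (i) is optimal up to the constant among methods that obtain each extremal function from a separate call. For a bounded Gaussian field, both parts give an expected cost of $O\{c(d)\}$, for the max-stable process and for its normalised spectral function. \citet{liu2019} bound all moments of their cost and need no tree; our improvement concerns the mean cost per replicate.

\subsection{Conditional simulations}

Suppose that the process is observed at $d'$ further sites. The first two steps of the procedure of \citet{dombry2013b} produce the extremal functions at those sites, and the third adds the remaining atoms.

Algorithm~1 can perform the third step. We start it from the maximum of the functions already produced. A candidate that passes all earlier target sites is then also compared with the observations, and is discarded if it exceeds one of them.

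\begin{prop}
\label{prop:cond}
This procedure is exact. Averaged over observations drawn from the model, it makes at most $(2d+d')\,\E|\Pi|$ evaluations, where $\Pi$ is the hitting scenario of the $d$ target sites.
\end{prop}
\begin{proof}See Appendix~\ref{app:cond}.\end{proof}

\subsection{Inference}

To evaluate the likelihood of \citet{stephenson2005}, \citet{beranger2019} compute $|\Pi|$ multivariate cdfs for the derivatives of $V$, and $d$ cdfs of dimension $d-1$ for $V(z)$ itself. Theorem~\ref{thm:size} gives the order of the first count. The second group can be replaced by the following adaptation of the coverage algorithm of \citet{karp1989}.

Fix $z>0$ and put $S=\sum_iz_i^{-1}$. In one \emph{trial}, choose a site $i$ with probability $(Sz_i)^{-1}$ and set $f=z_iRU$, where $U\sim P_i$ and $R$ is an independent standard Pareto variable. Inspect the sites in a uniformly random order until one has $f_l>z_l$. Accept $f$ if that site is $i$.

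\begin{prop}
\label{prop:V}
An accepted $f$ has law $\mu(\,\cdot\cap\{f\not\le z\})/V(z)$. For the extremal skew-$t$ and Brown--Resnick models, each acceptance takes $O(d^2)$ operations on average, with an absolute constant. If $T$ trials are needed for $n\ge3$ acceptances, then $\hat V=S(n-1)/(T-1)$ satisfies
$$
\E\hat V=V(z),\qquad\operatorname{var}(\hat V)\le V(z)^2/(n-2).
$$
\end{prop}
\begin{proof}See Appendix~\ref{app:V}.\end{proof}

When $z=(1,\ldots,1)$, the vector $f/\max_lf_l$ is a normalised spectral function. It therefore costs $O(d^2)$ operations for all parameter values.

\section{Discussion}
\label{sec:discuss}

With a dense covariance matrix, exact simulation of the extremal skew-$t$ process costs no more, up to an absolute constant, than computing its extremal functions. Under \eqref{eq:beta}, a single Gaussian quantity determines the order of their number. Our optimality statements concern methods that compute these functions. A method that returns only $Z$ can be cheaper for special models, such as those with independent components.

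The constants in Theorems~\ref{thm:size} and~\ref{thm:box}(i) depend on $\nu$ and $\beta$, and we have not optimised them. We do not know whether $C\,\E|\Pi|$ calls to an arbitrary generator, with $O(d)$ further operations each, suffice for an absolute constant $C$. Our results do not address sampling the hitting scenario given the data, or the sum over partitions in the full likelihood. The analysis is theoretical, and we report no timings.

\begin{thebibliography}{99}

\bibitem[Beranger et~al.(2017)]{beranger2017}
Beranger, B., S.~A. Padoan, and S.~A. Sisson (2017). Models for extremal dependence derived from skew-symmetric families. {\em Scand. J. Statist.} 44, 21--45.

\bibitem[Beranger et~al.(2019)]{beranger2019}
Beranger, B., A.~G. Stephenson, and S.~A. Sisson (2019). High-dimensional inference using the extremal skew-$t$ process. arXiv:1907.10187.

\bibitem[Borst et~al.(2020)]{borst2020}
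Borst, S., D.~Dadush, N.~Olver, and M.~Sinha (2020). Majorizing measures for the optimizer. arXiv:2012.13306.

\bibitem[de~Fondeville and Davison(2018)]{defondeville2018}
de~Fondeville, R. and A.~C. Davison (2018). High-dimensional peaks-over-threshold inference. {\em Biometrika} 105, 575--592.

\bibitem[de~Haan(1984)]{dehaan1984}
de~Haan, L. (1984). A spectral representation for max-stable processes. {\em Ann. Probab.} 12, 1194--1204.

\bibitem[Devroye(1984)]{devroye1984}
Devroye, L. (1984). A simple algorithm for generating random variates with a log-concave density. {\em Computing} 33, 247--257.

\bibitem[Dieker and Mikosch(2015)]{dieker2015}
Dieker, A.~B. and T.~Mikosch (2015). Exact simulation of Brown--Resnick random fields at a finite number of locations. {\em Extremes} 18, 301--314.

\bibitem[Dombry et~al.(2016)]{dombry2016}
Dombry, C., S.~Engelke, and M.~Oesting (2016). Exact simulation of max-stable processes. {\em Biometrika} 103, 303--317.

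\bibitem[Dombry and Eyi-Minko(2013)]{dombry2013a}
Dombry, C. and F.~Eyi-Minko (2013). Regular conditional distributions of continuous max-infinitely divisible random fields. {\em Electron. J. Probab.} 18, no.~7.

\bibitem[Dombry et~al.(2013)]{dombry2013b}
Dombry, C., F.~Eyi-Minko, and M.~Ribatet (2013). Conditional simulation of max-stable processes. {\em Biometrika} 100, 111--124.

\bibitem[Dombry et~al.(2018)]{dombry2018}
Dombry, C., M.~Ribatet, and S.~Stoev (2018). Probabilities of concurrent extremes. {\em J. Amer. Statist. Assoc.} 113, 1565--1582.

\bibitem[Haldane(1945)]{haldane1945}
Haldane, J.~B.~S. (1945). On a method of estimating frequencies. {\em Biometrika} 33, 222--225.

\bibitem[Kabluchko(2023)]{kabluchko2023}
Kabluchko, Z. (2023). Face numbers of high-dimensional Poisson zero cells. {\em Proc. Amer. Math. Soc.} 151, 401--415.

\bibitem[Kabluchko et~al.(2009)]{kabluchko2009}
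Kabluchko, Z., M.~Schlather, and L.~de~Haan (2009). Stationary max-stable fields associated to negative definite functions. {\em Ann. Probab.} 37, 2042--2065.

\bibitem[Karp et~al.(1989)]{karp1989}
Karp, R.~M., M.~Luby, and N.~Madras (1989). Monte-Carlo approximation algorithms for enumeration problems. {\em J. Algorithms} 10, 429--448.

\bibitem[Last and Penrose(2017)]{last2017}
Last, G. and M.~Penrose (2017). {\em Lectures on the Poisson Process}. Cambridge University Press.

\bibitem[Ledoux and Talagrand(1991)]{ledoux1991}
Ledoux, M. and M.~Talagrand (1991). {\em Probability in Banach Spaces}. Springer.

\bibitem[Liu et~al.(2019)]{liu2019}
Liu, Z., J.~H. Blanchet, A.~B. Dieker, and T.~Mikosch (2019). On logarithmically optimal exact simulation of max-stable and related random fields on a compact set. {\em Bernoulli} 25, 2949--2981. arXiv:1609.06001.

\bibitem[Neeman(2014)]{neeman2014}
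Neeman, J. (2014). A multidimensional version of noise stability. {\em Electron. Commun. Probab.} 19. arXiv:1307.8082.

\bibitem[Oesting et~al.(2019)]{oesting2019}
Oesting, M., M.~Schlather, and C.~Schillings (2019). Sampling sup-normalized spectral functions for Brown--Resnick processes. arXiv:1902.09230.

\bibitem[Oesting et~al.(2018)]{oesting2018}
Oesting, M., M.~Schlather, and C.~Zhou (2018). Exact and fast simulation of max-stable processes on a compact set using the normalized spectral representation. {\em Bernoulli} 24, 1497--1530.

\bibitem[Oesting and Strokorb(2022)]{oesting2022}
Oesting, M. and K.~Strokorb (2022). A comparative tour through the simulation algorithms for max-stable processes. {\em Statist. Sci.} 37, 42--63.

\bibitem[Opitz(2013)]{opitz2013}
Opitz, T. (2013). Extremal $t$ processes: elliptical domain of attraction and a spectral representation. {\em J. Multivariate Anal.} 122, 409--413.

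\bibitem[Schlather(2002)]{schlather2002}
Schlather, M. (2002). Models for stationary max-stable random fields. {\em Extremes} 5, 33--44.

\bibitem[Seidel(1993)]{seidel1993}
Seidel, R. (1993). Backwards analysis of randomized geometric algorithms. In {\em New Trends in Discrete and Computational Geometry}, 37--67. Springer.

\bibitem[Slepian(1962)]{slepian1962}
Slepian, D. (1962). The one-sided barrier problem for Gaussian noise. {\em Bell System Tech. J.} 41, 463--501.

\bibitem[Stephenson and Tawn(2005)]{stephenson2005}
Stephenson, A. and J.~Tawn (2005). Exploiting occurrence times in likelihood inference for componentwise maxima. {\em Biometrika} 92, 213--227.

\bibitem[Talagrand(1987)]{talagrand1987}
Talagrand, M. (1987). Regularity of Gaussian processes. {\em Acta Math.} 159, 99--149.

\end{thebibliography}

\appendix
\section{Technical details}
\label{app:tech}

\subsection{Preliminaries}

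For a Poisson process $\cP$ with intensity $\mu$ and a measurable $G\ge0$, the Mecke formula \citep[Chapter~4]{last2017} states that
\begin{equation}
\label{eq:mecke}
\E\sum_{f\in\cP}G(f,\cP\setminus\{f\})=\int\E\,G(f,\cP)\,\mu(\der f).
\end{equation}
We use two further facts about the process in \eqref{eq:spectral} \citep{dombry2013a,dombry2016}.
\begin{enumerate}
\item[(P1)] If $U^{(1)},U^{(2)},\ldots$ are independent with law $P_i$, then $\{U^{(j)}/\Gamma_j\}$ is a Poisson process whose intensity is $\mu$ restricted to $\{f_i>0\}$.
\item[(P2)] Let $J$ be a set of sites. Given the atoms that attain the maximum at some site of $J$, the other atoms form a Poisson process whose intensity is $\mu$ restricted to $\{f_l<Z_l\text{ for all }l\in J\}$.
\end{enumerate}
Since $\mu\{f_l>x\}=1/x$, ties with the maximum have probability zero and will be ignored.

We also use Gaussian concentration. If $M$ is the maximum, or the maximum modulus, of a centred Gaussian vector with variances at most $\sigma^2$, then
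\begin{equation}
\label{eq:conc}
\Pr\{\pm(M-\E M)\ge t\}\le e^{-t^2/(2\sigma^2)}\quad(t>0),\qquad\E e^M\le e^{\E M+\sigma^2/2}.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:lazy}}
\label{app:lazy}

Write $X_l=a_l^\top g$ for $l=0,\ldots,d$. The vectors $a_i$ and $a_i^\perp$ are orthonormal. With $x=a_i^\top g$ and $y=g^\top a_i^\perp$, the event $X_0>-\bar\tau$ is $y>-\ell_i(x)$.

Conditioning on this event and weighting by $Y_i$ multiplies the density of $g$ by a constant times $x_+^\nu\,\indi\{y>-\ell_i(x)\}$. This gives $(x,y)$ the stated law, and leaves the remaining orthogonal component of $g$ independent and standard normal. The weighted law is therefore that of $g^*$, and $Y_l/Y_i$ is the stated $U_l$. The density of $x$ is a product of log-concave functions. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:main}

Fix the order $i_1,\ldots,i_d$. Given the order, Algorithm~1 takes the same decisions as the algorithm of \citet{dombry2016}. Exactness follows by induction from (P1) and (P2). Indeed, step $k$ generates the atoms that lie below the maxima at $i_1,\ldots,i_{k-1}$, and keeps the largest at $i_k$ if it exceeds the current value there.

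\begin{lem}
\label{lem:count}
Let $0\le j<k\le d$. Given the order, the expected number of candidates examined at step $k$ that pass the tests at $i_1,\ldots,i_j$ equals the probability that the block of $\Pi$ containing $i_k$ misses $\{i_1,\ldots,i_j\}$.
\end{lem}
\begin{proof}
Condition on the first $k-1$ steps, and let $z$ be the current value at site $i_k$. Let $\cQ$ be the whole sequence of potential candidates for step $k$, examined or not. By (P1), it is a Poisson process with intensity $\mu$ on $\{f_{i_k}>0\}$.

Call $f$ admissible if $f_{i_l}<Z_{i_l}$ for all $l<k$. Let $M(\cQ)$ be the maximum of $z$ and the values $f_{i_k}$ of the admissible $f\in\cQ$. Then the final value at $i_k$ is $Z_{i_k}=M(\cQ)$, and an atom $f\in\cQ$ is examined if and only if $f_{i_k}>M(\cQ\setminus\{f\})$. We apply \eqref{eq:mecke} to $\cQ$ and average over the first $k-1$ steps. The required expectation is then
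\begin{equation}
\label{eq:count}
\E\,\mu\{f:f_{i_k}>Z_{i_k},\ f_{i_l}<Z_{i_l}\text{ for }l\le j\}.
\end{equation}

By exactness, $Z$ has its max-stable law in \eqref{eq:count}. Applying \eqref{eq:mecke} to $\cP$ therefore shows that \eqref{eq:count} is the expected number of atoms of $\cP$ that attain the maximum at $i_k$ and at none of $i_1,\ldots,i_j$. This number is the indicator of the event in the statement.
\end{proof}

Let $n_j$ be the expected number of blocks of $\Pi$ that meet an independent, uniformly random set of $j$ sites. Thus $n_0=0$, $n_1=1$ and $n_d=\E|\Pi|$. Under a uniformly random order, $(i_1,\ldots,i_j,i_k)$ has the same law as $(i_1,\ldots,i_j,i_{j+1})$. The average of the probability in Lemma~\ref{lem:count} is therefore $n_{j+1}-n_j$, whatever the value of $k>j$.

At step $k$, a candidate is evaluated at $i_j$, for $j<k$, exactly when it has passed $i_1,\ldots,i_{j-1}$. These evaluations have expected number $\sum_{j<k}(n_j-n_{j-1})=n_{k-1}$. A candidate that passes all $k-1$ tests needs $d-k$ more. Hence
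\begin{equation}
\label{eq:sum}
\E N=\sum_{k=1}^dn_{k-1}+\sum_{k=1}^d(d-k)(n_k-n_{k-1})=2\sum_{j=1}^{d-1}n_j .
\end{equation}
The inequality in \eqref{eq:main} follows from $n_j\le\min(j,\E|\Pi|)$.

For the identity, note that the first element of a block of size $b$ has expected position $(d+1)/(b+1)$ in a random order. That block contributes $d-(d+1)/(b+1)=(db-1)/(b+1)$ to $\sum_{j=1}^{d-1}n_j$.

Finally, Lemma~\ref{lem:count} with $j=0$ shows that $d$ candidates are examined on average. In the two Gaussian-based models, each initialisation, evaluation and update of $Z$ takes $O(d)$ expected operations, uniformly in the parameters. The total is $O(d^2+d\,\E N)=O(d^2\,\E|\Pi|)$. \qed

\subsection{Proof of the upper bound in Theorem~\ref{thm:size}}
\label{app:upper}

In this subsection and the next, $C$ denotes constants that depend only on $\nu$ and $\beta$. Put $v=\E\max_iX_i$. Since $\max_i|X_i|\le|X_1|+\max_iX_i-\min_iX_i$, we have
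\begin{equation}
\label{eq:vw}
(2/\pi)^{1/2}\le w\le1+2v .
\end{equation}

\begin{lem}
\label{lem:moments}
Under \eqref{eq:beta}, we have $C^{-1}\le m_i\le C$, $\;C^{-1}w^\nu\le\theta\le Cw^\nu$ and $\E\max_iZ_i^{-1}\le Cw^2$.
\end{lem}
\begin{proof}
Condition \eqref{eq:beta} gives $\Phi(\bar\tau)\ge\beta$ and
$$
\Pr(W_i>\beta)\ge\Pr(X_i>\beta,\,X_0>-\bar\tau)\ge\beta-\beta(2\pi)^{-1/2}\ge\beta/2 .
$$
Hence $\beta^{\nu+1}/2\le m_i\le\E|X_1|^\nu/\beta$. By \eqref{eq:conc} and \eqref{eq:vw}, $\theta\le C\,\E\max_i|X_i|^\nu\le Cw^\nu$.

If $e^{-v^2/8}\le\beta/2$, then \eqref{eq:conc} gives $\Pr(\max_iW_i>v/2)\ge\beta/2$, and so $\theta\ge C^{-1}w^\nu$. Otherwise $w\le C$, and the same bound follows from $\theta\ge1$.

For the last claim, let $\psi(x)=\min\{(x-\beta/2)_+,\beta/2\}$. This function is $1$-Lipschitz, $\psi(0)=0$, and $\E\psi(W_i)\ge\beta^2/4$. Let $W^{(j)}$ be independent copies of $W$ and let $\epsilon_j$ be independent random signs. The symmetrisation and contraction inequalities \citep[Lemma~6.3 and Theorem~4.12]{ledoux1991} give
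$$
\E\max_i\Bigl|\sum_{j=1}^n\{\psi(W^{(j)}_i)-\E\psi(W_i)\}\Bigr|\le4\,\E\max_i\Bigl|\sum_{j=1}^n\epsilon_jW_i^{(j)}\Bigr| .
$$

We may write $W=X'+\delta W_0$. Here $X'=X-\delta X_0$ is Gaussian, and $W_0$ is independent of $X'$ with the law of $X_0$ given $X_0>-\bar\tau$. Jensen's inequality gives $\E\max_i|X_i'|\le w$, and $\E W_0^2\le1/\beta$. The right-hand side above is therefore at most $4n^{1/2}(w+\beta^{-1/2})$.

Take $n=\lceil1024\,\beta^{-4}(w+\beta^{-1/2})^2\rceil\le Cw^2$. By Markov's inequality, with probability at least $1/2$ every site $i$ has some $j\le n$ with $W_i^{(j)}>\beta/2$. Divide the sequence $W^{(j)}$ into batches of length $n$, and let $J$ be the index of the first batch with this property. Then $\E J\le2$, $J$ is independent of the $\Gamma_j$, and $\max_iZ_i^{-1}\le C\,\Gamma_{nJ}$. Since $\E\Gamma_{nJ}\le2n$, the claim follows.
\end{proof}

By \eqref{eq:mecke}, the monotonicity and homogeneity of $V$, and Lemma~\ref{lem:moments},
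$$
\E|\Pi|=\E V(Z)\le\theta\,\E\max_iZ_i^{-1}\le Cw^{\nu+2}.
$$
This proves the upper bound. \qed

\subsection{Proof of the lower bound in Theorem~\ref{thm:size}}
\label{app:lower}

We need to find, with probability bounded below, a site at which about $w^2$ independent Gaussian vectors are all small. The next Lemma reduces this to a statement about a single vector. Let $\tilde X_i=(X_i+\xi)/\sqrt2$, where $\xi$ is an independent standard normal variable.

\begin{lem}
\label{lem:box}
Let $X^{(1)},X^{(2)},\ldots$ be independent $N_d(0,\bar\Omega)$ vectors, and suppose that the real numbers $b_j$ and $u$ satisfy $\prod_j\Phi(b_j)\ge\Phi(-u)$. Then
$$
\Pr\{\text{no site $i$ has }X^{(j)}_i\le b_j\text{ for all }j\}\le\Pr(\max_i\tilde X_i\le u).
$$
\end{lem}
\begin{proof}
As there are finitely many sites, the event on the left is the increasing union of the same events for $j\le n$. It is enough to treat a finite $n$.

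Given all the vectors except $X^{(j)}$, the event has the form $\{X^{(j)}_i>b_j\text{ for all }i\in I\}$ for some set $I$. By the inequality of \citet{slepian1962}, its probability does not decrease when correlations increase and variances stay fixed. The vector $\tilde X$ has unit variances and correlations $(1+\bar\Omega_{il})/2\ge\max(\bar\Omega_{il},0)$. We may therefore replace the $X^{(j)}$, one at a time, by independent copies $\tilde X^{(j)}$ of $\tilde X$.

We now use the following theorem of \citet{neeman2014}. Let $G_1,\ldots,G_d$ be centred and jointly Gaussian in $\R^n$, with $\cov(G_i,G_l)=M_{il}I_n$ for a correlation matrix $M$ with non-negative entries. Let $B$ be a Borel set, and let $B'$ be a half-space of the same standard Gaussian measure. Then
$$
\Pr(G_i\in B\text{ for all }i)\le\Pr(G_i\in B'\text{ for all }i).
$$
Take $G_i=(\tilde X_i^{(1)},\ldots,\tilde X_i^{(n)})$, and let $B$ be the complement of $\prod_{j\le n}(-\infty,b_j]$. Its measure is at most $\Phi(u)$, so we can choose $B'=\{x:x_1\le u'\}$ with $u'\le u$. This gives the claim.
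\end{proof}

Since $|\Pi|\ge1$, by \eqref{eq:vw} we may assume that $v$ exceeds a constant depending on $\beta$. Mark the $\Gamma_j$ with independent copies $(X_0^{(j)},X^{(j)})$ of $(X_0,X)$, and retain those with $X_0^{(j)}>-\bar\tau$. The retained points form a homogeneous Poisson process with marks distributed as $W$. Rescaling the coordinates, or raising them to a positive power, does not change the hitting scenario. So $\Pi$ has the law of the partition generated by the retained vectors $\Gamma_j^{-1/\nu}X^{(j)}$.

A retained vector that exceeds all the others at some site, retained or not, is extremal. Hence \eqref{eq:mecke} gives
\begin{equation}
\label{eq:low}
\E|\Pi|\ge\int_0^\infty\Pr\Bigl\{X_0>-\bar\tau,\ \ t^{-1/\nu}X_i>\sup_j\Gamma_j^{-1/\nu}X_i^{(j)}\text{ for some }i\Bigr\}\der t ,
\end{equation}
where $(X_0,X)$ is independent of the marked process. Define
$$
\kappa=-\int_0^\infty\log\Phi(x^{1/\nu})\,\der x\in(0,\infty),\qquad\lambda=\frac{v^2}{128\kappa},\qquad t_0=\lambda\Bigl(\frac v8\Bigr)^\nu,\qquad b_j=\Bigl(\frac{\Gamma_j}{\lambda}\Bigr)^{1/\nu}.
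$$
Let $D$ be the event that some site $i$ has $X_i\ge v/8$ and $X^{(j)}_i\le b_j$ for all $j$. At such a site, and for $t<t_0$,
$$
t^{-1/\nu}X_i>\lambda^{-1/\nu}\ge\sup_j\Gamma_j^{-1/\nu}X_i^{(j)} .
$$
Thus \eqref{eq:low} is at least $t_0\Pr(D\cap\{X_0>-\bar\tau\})$.

The non-negative variable $-\sum_j\log\Phi(b_j)$ has mean $\lambda\kappa=v^2/128$. With probability at least $1/2$ it is therefore at most $v^2/64$. Fix a sequence $(\Gamma_j)$ for which this holds. For large $v$ we have $\Phi(-v/8)\ge e^{-v^2/64}$, so that
$$
\Phi(-v/8)\prod_j\Phi(b_j)\ge e^{-v^2/32}\ge\Phi(-v/4).
$$
Apply Lemma~\ref{lem:box} to $-X,X^{(1)},X^{(2)},\ldots$ with thresholds $-v/8,b_1,b_2,\ldots$. Since $\E\max_i\tilde X_i=v/\sqrt2$, inequality \eqref{eq:conc} gives, for large $v$,
$$
\Pr\{D^c\mid(\Gamma_j)\}\le\Pr(\max_i\tilde X_i\le v/4)\le e^{-v^2/10}\le\beta/2 .
$$
The event $X_0>-\bar\tau$ is independent of $(\Gamma_j)$ and has probability at least $\beta$. It follows that $\Pr(D\cap\{X_0>-\bar\tau\})\ge\beta/4$, and so $\E|\Pi|\ge\beta t_0/4\ge C^{-1}w^{\nu+2}$. \qed

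\subsection{Proof of Theorem~\ref{thm:box}}
\label{app:box}

Add a vertex $o$ to the sites, with $X_o=0$. We use the majorising measure theorem \citep{talagrand1987} in the following form \citep[Section~1]{borst2020}. There are a spanning tree on $\{o,1,\ldots,d\}$ and edge weights $p_e>0$, with $\sum_ep_e\le1/2$, such that
\begin{equation}
\label{eq:tree}
L:=\max_i\sum_{e\text{ on the path from $o$ to $i$}}\sigma_eu_e\le C_0w,\qquad u_e=\{2\log(1/p_e)\}^{1/2}.
\end{equation}
Here $\sigma_e$ is the standard deviation of the increment of $X$ along $e$, and $C_0$ is absolute. The tree and its weights can be computed deterministically from the covariance matrix in polynomial time. The cited statement has an unspecified root; moving the root to $o$ at most doubles $L$.

Let $\xi_e$ be the increment along $e$, oriented away from $o$ and divided by $\sigma_e$. Summing along paths gives
\begin{equation}
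\label{eq:chain}
\max_iX_i\le L\max\bigl(1,\max_e\xi_e/u_e\bigr).
\end{equation}
For the extremal skew-$t$ model, put
$$
y_i(X)=\frac{\Phi(\alpha^\top X+\tau)\,(X_i)_+^\nu}{\Phi(\bar\tau)\,m_i},\qquad F(x)=\frac{(Lx)^\nu}{\Phi(\bar\tau)\min_im_i}.
$$
For the Brown--Resnick model, put $y_i(X)=\exp(X_i-\E X_i^2/2)$ and $F(x)=e^{Lx}$.

A change of variable in $t$ shows that $\mu$ is unchanged if we multiply the spectral vector by a positive scalar and divide its probability weight by the same scalar. The law of $W$ has density $\Phi(\alpha^\top X+\tau)/\Phi(\bar\tau)$ with respect to that of $X$. Hence $y(X)$ generates $\mu$ in both models. By \eqref{eq:chain},
$$
\max_iy_i(X)\le H(X):=F(1)+\sum_eF(\xi_e/u_e)\,\indi\{\xi_e>u_e\}.
$$

Let $h_e$ be the mean of the term indexed by $e$, and let $h=\E H(X)=F(1)+\sum_eh_e$. Since $u_e>1$, for $x\ge1$ we have
$$
\Pr(\xi_e>u_ex)\le e^{-u_e^2x^2/2}\le p_e\,e^{-(x^2-1)/2}.
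$$
Integrating by parts and summing over the edges gives
\begin{equation}
\label{eq:h}
h\le\frac32F(1)+\frac12\int_1^\infty F'(x)\,e^{-(x^2-1)/2}\,\der x .
\end{equation}
By \eqref{eq:tree} and Lemma~\ref{lem:moments}, this is at most $Cw^\nu$ in case (i). In case (ii) it is at most $\exp\{C(1+w^2)\}$.

The law $h^{-1}H(X)\,\der\Pr$ is a mixture. With probability $F(1)/h$ it is the law of $X$. With probability $h_e/h$ only the law of $\xi_e$ changes, to the log-concave density proportional to $F(x/u_e)\phi(x)\indi\{x>u_e\}$. Step~2(a) of Algorithm~2 samples this mixture by Gaussian conditioning, with one call to the generator and $O(d)$ further operations. Denote the result by $X^*$. As the tree has $d$ edges, $H(X^*)$ also takes $O(d)$ operations.

The vector $Y^*=h\,y(X^*)/H(X^*)$ again generates $\mu$, and its coordinates are at most $h$. Once $h/\Gamma_j\le\min_iZ_i$, no later atom can change $Z$. Algorithm~2 is therefore exact; this is the stopping rule of \citet{schlather2002}.

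We count the calls as in \citet{oesting2018}. An arrival at time $t$ is used if and only if the maximum of the earlier atoms has a coordinate below $h/t$. Later atoms lie below $h/t$, so for fixed $t$ this event is almost surely $\{\min_iZ_i<h/t\}$. By \eqref{eq:mecke}, the expected number of calls is
$$
\int_0^\infty\Pr(\min_iZ_i<h/t)\,\der t=h\,\E\max_iZ_i^{-1}.
$$
In case (i) this is at most $Cw^{\nu+2}$ by Lemma~\ref{lem:moments}, and hence at most $C\,\E|\Pi|$ by Theorem~\ref{thm:size}. In case (ii), put $\sigma^2=\max_i\E X_i^2\le\pi w^2/2$. The bound $Z\ge Y^{(1)}/\Gamma_1$ and \eqref{eq:conc} give $\E\max_iZ_i^{-1}\le e^{w+\sigma^2}$, as required.

For the normalised spectral function, accept $X^*$ with probability $\max_iy_i(X^*)/H(X^*)$ and return $y(X^*)/\max_iy_i(X^*)$. The accepted vector has density $\theta^{-1}\max_iy_i(X)$ with respect to the law of $X$, so the output is exact. The mean number of proposals is $h/\theta$. This is at most $C$ in case (i), by Lemma~\ref{lem:moments}, and at most $h$ in case (ii). \qed

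\subsection{Proof of Proposition~\ref{prop:cond}}
\label{app:cond}

Exactness follows from (P1) and (P2), with $J$ consisting of the observed sites and the earlier target sites. In the proof of Lemma~\ref{lem:count}, admissibility now also requires lying below the observations. This leaves \eqref{eq:count} unchanged, and after averaging over the observations $Z$ has its unconditional law.

So on average $n_{j+1}-n_j$ candidates at step $k$ pass the first $j$ target sites. The expected number of evaluations at target sites is then at most \eqref{eq:sum}. The observed sites add at most $d'\sum_k(n_k-n_{k-1})=d'\,\E|\Pi|$. \qed

\subsection{Proof of Proposition~\ref{prop:V}}
\label{app:V}

Let $K(f)=\#\{l:f_l>z_l\}$. By (P1), the pair $(i,f)$ has law $S^{-1}\indi\{f_i>z_i\}\mu(\der f)$. Thus $f$ has law $S^{-1}K(f)\mu(\der f)$, and it is accepted with probability $1/K(f)$. This gives the law of an accepted vector. It also shows that the acceptance probability is $p=V(z)/S$, which is at least $1/d$ because $V(z)\ge\max_iz_i^{-1}$.

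Given $f$, a trial inspects $(d+1)/\{K(f)+1\}$ sites on average. The unconditional mean is therefore at most $(d+1)p$. By Wald's identity, one acceptance takes on average at most $d$ trials and $d+1$ inspections. Each of these costs $O(d)$ operations, and completing the accepted vector costs $O(d^2)$.

The variable $T$ is negative binomial, so that \citep[cf.][]{haldane1945}
$$
\E\frac{n-1}{T-1}=p,\qquad\E\frac{(n-1)(n-2)}{(T-1)(T-2)}=p^2 .
$$
The first identity gives $\E\hat V=V(z)$. The second gives $\E\hat V^2\le V(z)^2(n-1)/(n-2)$. \qed

\section{Exact simulation algorithms}
\label{app:algs}

In both algorithms, each update of a coordinate of $Z$ also records the function responsible. The final records give the extremal functions and $\Pi$.

\paragraph{Algorithm 1 (random order and early rejection).}
\begin{enumerate}
\item Draw a uniformly random order $i_1,\ldots,i_d$ of the sites, and set $Z=0$.
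\item For $k=1,\ldots,d$, draw $\Gamma\sim\mathrm{Exp}(1)$ and repeat the following while $1/\Gamma>Z_{i_k}$.
\begin{enumerate}
\item Initialise a candidate $f=U/\Gamma$ with $U\sim P_{i_k}$, without computing its other coordinates. For the extremal skew-$t$ model this means forming $g^*$ in Proposition~\ref{prop:lazy}.
\item Compute $f_{i_1},\ldots,f_{i_{k-1}}$ in this order. Stop and discard $f$ as soon as $f_{i_j}\ge Z_{i_j}$.
\item If $f$ was not discarded, compute its remaining coordinates and set $Z=\max(Z,f)$.
\item Add an independent $\mathrm{Exp}(1)$ variable to $\Gamma$.
\end{enumerate}
\item Return $Z$ and the records.
\end{enumerate}

\paragraph{Algorithm 2 (arbitrary Gaussian generator).}
The notation is that of Appendix~\ref{app:box}.
\begin{enumerate}
\item Set $Z=0$ and draw $\Gamma\sim\mathrm{Exp}(1)$.
\item Repeat the following while $h/\Gamma>\min_iZ_i$.
\begin{enumerate}
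\item Generate $X$. With probability $F(1)/h$, set $X^*=X$. Otherwise choose an edge $e$ with probability proportional to $h_e$, draw $x>u_e$ from the density proportional to $F(x/u_e)\phi(x)$, and set $X^*=X+(x-\xi_e)\cov(X,\xi_e)$.
\item Set $Z=\max[Z,\;h\,y(X^*)/\{\Gamma H(X^*)\}]$.
\item Add an independent $\mathrm{Exp}(1)$ variable to $\Gamma$.
\end{enumerate}
\item Return $Z$ and the records.
\end{enumerate}

\end{document}
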